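\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ol}{\overline}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Invariant parametrized topological complexity of Fadell--Neuwirth fibrations and braid groups}

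\bigskip
{\sc Abstract}
\end{center}

We determine the invariant parametrized topological complexity of the Fadell--Neuwirth fibration for $t\geq1$ robots and $s\geq2$ unlabelled obstacles in $\R^d$, $d\geq2$. It is $2t+s$ for odd $d$ and $2t+s-1$ for even $d$. This settles the cases left open by Arora and Daundkar, including their conjecture for one robot in the plane. In the plane we go on to allow any group of permutations of the obstacles and the robots. The complexity then takes one of two consecutive values, and a conjugacy condition on elements of prime order decides which. In particular, the braid group on $n\geq 3$ strands has un-normalized topological complexity $2n-2$. All computations are made for the sequential invariants. We also extend the invariance theorem of Arora and Daundkar to actions with one orbit type.

\noindent\hrulefill

\section{Introduction}

A motion planning algorithm on a space $X$ joins any two points of $X$ by a path. Farber's \emph{topological complexity} $\TC(X)$ counts the continuous local rules that such an algorithm needs \cite{Farber}. Cohen, Farber and Weinberger \cite{CFW1,CFW2} defined a parametrized version $\TC[p]$ for a fibration $p\colon E\to B$, in which the base records external conditions and motions must stay in a fibre. Farber and Paul \cite{FP1,FP2} studied its sequential analogue $\TC_r[p]$, in which a motion visits $r\geq2$ prescribed states. Thus $\TC_2[p]=\TC[p]$.

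\subsection*{Motion planning with unlabelled obstacles}
The basic example is the Fadell--Neuwirth fibration
\[
p\colon F(\R^d,s+t)\to F(\R^d,s),\qquad (x_1,\dots,x_s,y_1,\dots,y_t)\mapsto(x_1,\dots,x_s),
\]
between spaces of ordered configurations of distinct points. The $x_i$ are obstacles and the $y_j$ are robots. To model obstacles that cannot be told apart, Arora and Daundkar \cite{AD} introduced the \emph{invariant parametrized topological complexity} $\TC^G[p]$ of a $G$-fibration, building on work of Lubawski and Marzantowicz \cite{LM}. Their invariance theorem identifies it, for free actions, with $\TC[\ol p]$, where $\ol p$ is the map of orbit spaces.

For $s\geq2$ they showed that $\TC^{\Sigma_s}[p]$ is $2t+s$ if $d\geq 3$ is odd, and is $2t+s-1$ if $d=2$ and $t\geq2$. For even $d\geq4$ they left both of these values possible. For $d=2$ and $t=1$ they placed it between $s+1$ and $s+4$, and conjectured that it is at most $s+3$. Our first result completes the computation.

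\begin{theorem*}
Suppose $d\geq2$, $s\geq2$, $t\geq1$ and $r\geq2$. For every subgroup $G\leq\Sigma_s$,
\[
\TC_r[\ol p]=\begin{cases} rt+s,&\text{if $d$ is odd},\\ rt+s-1,&\text{if $d$ is even}.\end{cases}
\]
In particular, $\TC^{\Sigma_s}[p]=2t+s-1$ for every even $d$.
\end{theorem*}

One may also forget labels of robots. Let $G$ be any subgroup of $\Sigma_s\times\Sigma_t$, and put
\begin{equation}\label{eq:N}
K=G\cap(1\times\Sigma_t),\qquad
N=\begin{cases} rt+s-1,&\text{if } s\geq1,\\ r(t-1),&\text{if } s=0.\end{cases}
\end{equation}

\begin{definition*}
An element of $G$ is a \emph{rotation} if it has prime order and fixes at most one of the $s+t$ labels. The group $G$ is \emph{exceptional} if it contains rotations $g,g'$ of the same order, with $gK=g'K$, that are not conjugate by an element of $K$.
\end{definition*}

Our second result gives the answer in the plane for every $G$.

\begin{theorem*}
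Suppose $d=2$, $s\geq0$, $t\geq1$, $s+t\geq3$ and $r\geq2$. For every $G\leq\Sigma_s\times\Sigma_t$,
\[
\TC_r[\ol p]=\begin{cases} N,&\text{if $G$ is not exceptional},\\ N+1,&\text{if $G$ is exceptional}.\end{cases}
\]
For $r=2$ this number equals $\TC^G[p]$.
\end{theorem*}

Both cases occur, and $\Sigma_s\times\Sigma_t$ is not exceptional. Taking $s=0$ gives the topological complexity of every group between the pure braid group $P_n$ and the full braid group $\mathrm{Br}_n$. In particular,
\[
\TC_r(\mathrm{Br}_n)=r(n-1)\qquad(n\geq3).
\]
Bianchi and Recio-Mitter \cite{BRM}, together with Bianchi's computation of $\cd[P_n,P_n]$ in \cite{Bianchi}, had shown that $\TC(\mathrm{Br}_n)$ is $2n-2$ or $2n-1$. The cases $(s,G)=(0,\Sigma_3)$ and $(1,\Sigma_t)$, with $r=2$, are settled in \cite{BRM}. For $s=0$, Grant and Recio-Mitter \cite{GRM} proved the upper bound $N$ for families of groups that are torsion-free modulo their centre, and the exact value when $G$ fixes two labels. To our knowledge the value for $\mathrm{Br}_n$ was open in general.

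We do not treat $d\geq3$ with $K\neq1$. That range contains $F(\R^d,2)/\Sigma_2\simeq\R P^{d-1}$, and hence the immersion problem for real projective spaces \cite{FTY}.

The idea of lowering an upper bound by means of a circle action, or of the centre of the fundamental group, is due to Grant \cite{Grant1,Grant2}, who also used connectedness of fixed sets for this purpose. It underlies the planar results of \cite{GRM,AD}. We apply it to the top obstruction class, one prime at a time, which lets us handle actions that are not free. Our lower bounds use a variant of the canonical class of Costa and Farber \cite{CF}, and dimension shifting in the spirit of \cite{FM}. The vanishing result behind them is related to abelian duality for arrangements \cite{DSY}, and the configurations on concentric circles in Section~\ref{sec:lower} go back to \cite{GLO,BRM}.

\subsection*{Outline of the paper}
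Section~\ref{sec:prelim} collects facts about sectional category, circle actions and unipotent local systems. In Section~\ref{sec:inv} we extend the invariance theorem and prove two cohomological lower bounds. Section~\ref{sec:FN} contains the computations. The two results above are Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection*{Notations and conventions}
As in \cite{AD}, sectional category is un-normalized: it is the number of open sets in the cover. Our values therefore exceed those of \cite{BRM,CFW1,CFW2,FP1,FP2,GRM} by one. Spaces are Hausdorff, and $(-1)$-connected means non-empty. We write $\cd X\leq c$ if $H^j(X;M)=0$ for all $j>c$ and all local systems $M$. The circle group is $\T$. The letter $\ell$ denotes a prime, $\F$ the field with $\ell$ elements, and $\mu_\ell\leq\T$ the subgroup generated by $\zeta=e^{2\pi i/\ell}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sectional category}
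For a fibration $f\colon P\to X$, the number $\secat(f)$ is the least size of an open cover of $X$ by sets over which $f$ has a section. It does not increase under pullback. We use two results of Schwarz \cite{Schwarz}, for paracompact $X$ of the homotopy type of a CW complex.

\begin{enumerate}
\item[(S1)] We have $\secat(f)\leq k$ if and only if the $k$-fold fibrewise join of $f$ has a section. Suppose the fibres of $f$ are $(m-2)$-connected, where $m\geq1$ and $km\geq3$. Then those of the join are $(km-2)$-connected, and there is a primary obstruction
\[
o_k(f)\in H^{km}(X;L),
\]
where $L$ is the local system formed by $\pi_{km-1}$ of the fibres of the join. It is natural for pullbacks and for maps of such fibrations. If $\cd X\leq km$ and $o_k(f)=0$, then $\secat(f)\leq k$.
\item[(S2)] If $e$ is a cohomology class of $X$ with local coefficients, $f^*e=0$ and $e^k\neq0$, then $\secat(f)>k$.
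\end{enumerate}

For a fibration $p\colon E\to B$, let $E^r_B$ be the $r$-fold fibre product and $E^I_B$ the space of paths lying in a fibre. Evaluation at $r$ equally spaced times is a fibration $E^I_B\to E^r_B$, which we call the \emph{evaluation fibration} of $p$. Its sectional category is $\TC_r[p]$. If $p$ has connected fibre $F$, the evaluation fibration has fibre $(\Omega F)^{r-1}$.

\begin{lemma}\label{lem:cd}
\begin{enumerate}
\item If $Z\to Z'$ is a fibration whose fibres are homotopy equivalent to wedges of $m$-spheres, then $\cd Z\leq\cd Z'+m$.
\item If $\nu\colon Y\to X$ is a finite surjective covering of manifolds, then $\cd X=\cd Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Serre spectral sequence gives (1). In (2), the isomorphism $H^*(Y;M)\cong H^*(X;\nu_*M)$ gives $\cd Y\leq\cd X$. Let $c=\cd X$, which is finite. The trace $\nu_*\nu^*M\to M$ is onto, and $H^{c+1}(X;-)$ vanishes. Hence $H^c(Y;\nu^*M)\to H^c(X;M)$ is onto for every $M$, and $\cd Y\geq c$.
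\end{proof}

\subsection{Circle actions}
For a $\T$-space $X$, let $X_\T=E\T\times_\T X$. For a local system $M$ on $X_\T$, write $H^*_\T(X;M)=H^*(X_\T;M)$. Let $u$ generate $H^2(B\T;\Z)$. A $\T$-pair $(X,A)$ has a Gysin sequence
\[
H^{j-2}_\T(X,A)\xrightarrow{u}H^j_\T(X,A)\to H^j(X,A)\to H^{j-1}_\T(X,A)\xrightarrow{u}H^{j+1}_\T(X,A)
\]
with coefficients in $M$, and there is a similar sequence in homology.

\begin{lemma}\label{lem:circle}
Suppose $\T$ acts smoothly on a manifold $X$ with finite isotropy groups of bounded order, and $\cd X\leq c$. Let $M$ be a local system on $X_\T$.
\begin{enumerate}
\item The map $u\colon H^{j-2}_\T(X;M)\to H^j_\T(X;M)$ is onto for $j>c$.
\item If the action is free, then $H^j_\T(X;M)=0$ for $j\geq c$.
\item Suppose $A=X^{\mu_\ell}$ is empty or satisfies $\cd A<c$. Then the kernel of $H^c_\T(X;M)\to H^c_\T(A;M)$ is annihilated by an integer prime to $\ell$.
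\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Gysin sequence. We prove (2) and (3) together, with $A=\emptyset$ in (2). We have $H^j(X,A;M)=0$ for $j>c$, so $u$ is injective on $H^j_\T(X,A;M)$ for $j\geq c$.

Give $X$ a $\T$-CW structure \cite{Illman}. Then $A$ is a subcomplex. A cell $\T/H\times D^i$ outside $A$ has $|H|$ prime to $\ell$. It contributes $H^{j-i}(H;M)$ in degree $j$, and $|H|$ annihilates this group for $j>i$. So there is an integer $k$ prime to $\ell$, equal to $1$ in the free case, which annihilates $H^j_\T(X,A;M)$ for all $j>\dim X$. Since $u$ is injective, $k$ annihilates these groups for all $j\geq c$.
\end{proof}

\subsection{Unipotent local systems}
A local system of $\F$-vector spaces on a connected space is \emph{unipotent} if it is a directed union of finite-dimensional subsystems with constant composition factors. This property passes to sums, tensor products, quotients and pullbacks. We say that a local system $M$ on $Z$ has \emph{depth at least $n$} if $H_j(Z;M)=0$ for $j<n$.

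Let $R$ be the space of functions $\Z\to\F$ spanned by the binomial coefficients $i\mapsto\binom ik$, $k\geq0$. The difference operator $D\varphi(i)=\varphi(i+1)-\varphi(i)$ is onto and locally nilpotent on $R$, and its kernel consists of the constants. For $w\in H^1(Z;\Z)$, let $R(w)$ be the local system with stalk $R$ on which a loop $\gamma$ acts as translation by $w(\gamma)$. For a tuple $\mathbf w=(w_1,\dots,w_k)$, put
\[
R(\mathbf w)=R(w_1)\otimes\dots\otimes R(w_k).
\]
This system is unipotent and contains the constant system $\F$.

\begin{lemma}\label{lem:depth}
\begin{enumerate}
\item If $M$ has depth at least $n$ and $U$ is unipotent, then $M\otimes U$ has depth at least $n$.
\item Let $f\colon Z\to Z'$ be a fibration of connected spaces with fibre $\Phi\simeq\Phi_1\times\dots\times\Phi_k$, where each $\Phi_a$ is a finite wedge of circles. Suppose $H^1(Z;\F)\to H^1(\Phi;\F)$ is onto. Let $\gamma_a$ be one of the circles of $\Phi_a$, and let $w_1,\dots,w_k\in H^1(Z;\Z)$ satisfy $w_a(\gamma_b)=\delta_{ab}$. If $M$ has depth at least $n$ on $Z'$, then $f^*M\otimes R(\mathbf w)$ has depth at least $n+k$ on $Z$.
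\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from long exact sequences, since homology commutes with directed unions.

For (2), we first show that $H_j(\Phi;R(\mathbf w))=0$ for $j\neq k$. A cell of $\prod\Phi_a$ is a product of vertices and circles. Filter the cellular chain complex by the number of factors that are circles other than the $\gamma_a$. The associated graded complex is a direct sum of chain complexes of tori $\prod_{a\in J}\gamma_a$ with coefficients in $R(\mathbf w)$, each shifted up by $k-|J|$. Before the shift, such a complex is the tensor product of $|J|$ copies of $D\colon R\to R$ and $k-|J|$ copies of $R$. Its homology lies in degree $|J|$, because $D$ is onto. This proves the claim.

The ring $H^*(\Phi;\F)$ is generated in degree one, so $H^*(Z;\F)$ maps onto it. Hence $\pi_1(Z')$ acts trivially on $H_*(\Phi;\F)$. As $R(\mathbf w)$ is unipotent, long exact sequences show that $U=H_k(\Phi;R(\mathbf w))$ is a unipotent system on $Z'$. The Serre spectral sequence gives $H_j(Z;f^*M\otimes R(\mathbf w))\cong H_{j-k}(Z';M\otimes U)$, and (1) applies.
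\end{proof}

\section{Invariant parametrized topological complexity}\label{sec:inv}

\subsection{Invariance theorem}
Let $p\colon E\to B$ be a $G$-map. Following \cite{AD}, $\TC^G[p]$ is the least number of $(G\times G)$-invariant open sets covering $E\times_{B/G}E$, over each of which
\[
\Psi\colon E^I_B\times_{E/G}E^I_B\to E\times_{B/G}E,\qquad(\alpha,\beta)\mapsto(\alpha(0),\beta(1)),
\]
has an equivariant homotopy section. The source of $\Psi$ deforms equivariantly onto the pairs of constant paths. So the condition on an open set is that it can be deformed equivariantly, within $E\times_{B/G}E$, into $E\times_{E/G}E$.

The next theorem is proved in \cite{AD} for free actions with $\ol E\times\ol E$ hereditarily paracompact. For $B$ a point, compare \cite{LM}. Our proof follows that of \cite{AD}, but lifts homotopies by numerability.

\begin{theorem}\label{thm:invariance}
Suppose $G$ is a compact Lie group and $p\colon E\to B$ is a $G$-map whose orbit map $\ol p\colon\ol E\to\ol B$ is a fibration. If $E$ is paracompact and has only one orbit type, then $\TC^G[p]=\TC[\ol p]$.
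\end{theorem}

\begin{proof}
The pair $(E\times_{B/G}E,\,E\times_{E/G}E)$ has orbit pair $(\ol E\times_{\ol B}\ol E,\,\Delta(\ol E))$. An open set admits a section of the evaluation fibration of $\ol p$ exactly when it deforms into $\Delta(\ol E)$. Equivariant deformations descend to orbit spaces, so $\TC[\ol p]\leq\TC^G[p]$.

Conversely, let $(h_1,h_2)\colon\ol U\times I\to\ol E\times_{\ol B}\ol E$ deform an open set $\ol U$ into the diagonal. Let $U$ be the preimage of $\ol U$. If the orbit type is $G/H$, then $E\to\ol E$ is a bundle with fibre $G/H$ and structure group $N_G(H)/H$ \cite[Theorem II.5.8]{Bredon}. It is numerable because $\ol E$ is paracompact, and hence so are its pullbacks. By the homotopy theorem for numerable bundles \cite[\S7]{Dold}, $h_i^*E$ is equivariantly isomorphic to $(h_i^*E|_{\ol U\times0})\times I$, by an isomorphism that is the identity at time $0$. The fibre product of these two isomorphisms gives a $(G\times G)$-homotopy $U\times I\to E\times E$ which starts at the inclusion and covers $(h_1,h_2)$. It stays in $E\times_{B/G}E$ and ends in $E\times_{E/G}E$.
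\end{proof}

\subsection{Cohomological lower bounds}
Let $\A$ be a local system of $\F$-vector spaces on $Z$ with a chosen constant subsystem $\F\subseteq\A$. We call $\A$ \emph{adapted} to a fibration $f\colon P\to Z$ if the inclusion $\F\subseteq f^*\A$ has a retraction.

Put $Q=\A/\F$. The extension $\F\to\A\to Q$ has a class $e\in H^1(Z;\mathrm{Hom}(Q,\F))$, and $f^*e=0$ if $\A$ is adapted. Tensoring the extension with $Q^{\otimes k}$ gives exact sequences
\begin{equation}\label{eq:les}
H_{j}(Z;\A\otimes Q^{\otimes k})\to H_{j}(Z;Q^{\otimes(k+1)})\xrightarrow{\ \partial\ }H_{j-1}(Z;Q^{\otimes k})\to H_{j-1}(Z;\A\otimes Q^{\otimes k}).
\end{equation}
Up to sign, $\partial$ is the cap product with $e$ followed by evaluation. So $e^k\neq0$ whenever
\[
\partial^k\colon H_k(Z;Q^{\otimes k})\to H_0(Z;\F)
\]
is non-zero.

\begin{proposition}\label{prop:lower1}
Suppose $Z$ is connected, and $\A$ is unipotent, adapted to $f$ and of depth at least $n$. Then $\secat(f)>n$.
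\end{proposition}

\begin{proof}
By Lemma~\ref{lem:depth}(1), every $\A\otimes Q^{\otimes k}$ has depth at least $n$. Hence the map $\partial$ in \eqref{eq:les} is onto for $j\leq n$. Therefore $\partial^n$ maps onto $H_0(Z;\F)$, and (S2) applies.
\end{proof}

A rotational symmetry of a single point can raise this bound by one.

\begin{proposition}\label{prop:lower2}
Let $\T$ act on a connected space $Z$. Let $\delta$ generate a free action of a group of order $\ell$ that commutes with $\T$, and put $X=Z/\langle\delta\rangle$. Let $f'\colon P'\to X$ be a fibration with pullback $f\colon P\to Z$. Suppose that
\begin{enumerate}
\item $Z$ carries a unipotent system $\A$ of depth at least $n\geq1$, which is adapted to $f$ and has trivial monodromy along the $\T$-orbits;
\item the covering $P\to P'$ has a section;
\item some $z\in Z$ satisfies $\delta z=\zeta z$.
\end{enumerate}
Then $\secat(f')>n+1$.
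\end{proposition}

\begin{proof}
The group $\pi_1(Z_\T)$ is the quotient of $\pi_1(Z)$ by the class of an orbit. So $\F\subseteq\A$ descends to $Z_\T$. The exact sequences $H_j(Z;\A)\to H_j(Z_\T;\A)\to H_{j-2}(Z_\T;\A)$ show by induction that $\A$ has depth at least $n$ on $Z_\T$.

Let $\nu\colon Z_\T\to X_\T$ be the $\ell$-fold covering. Put $\A'=\nu_*\A$, with the constant subsystem $\F\subseteq\nu_*\F\subseteq\A'$, and put $Q=\A'/\F$. The section in (2) picks out a summand of the pullback of $\A'$ to $P'$, and this summand retracts onto $\F$ by (1). Thus $\A'|_X$ is adapted to $f'$.

The system $\nu^*\A'$ is the sum of the translates of $\A$ by powers of $\delta$, so $\nu^*Q$ is unipotent. By Lemma~\ref{lem:depth}(1),
\[
H_j(X_\T;\A'\otimes Q^{\otimes k})\cong H_j(Z_\T;\A\otimes\nu^*Q^{\otimes k})=0\qquad(j<n,\ k\geq0).
\]
Hence $\partial$ is injective on $H_j(X_\T;Q^{\otimes(k+1)})$ for $j<n$. Applying it $n$ times lands in degree $-1$, so
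\begin{equation}\label{eq:vanish}
H_{n-1}(X_\T;Q^{\otimes(n+1)})=0.
\end{equation}

The image of $z$ in $X$ is fixed by $\mu_\ell$, and so defines a map $B\mu_\ell\to X_\T$. By (3), $\nu$ pulls back to the universal covering of $B\mu_\ell$. Therefore $\A'$ pulls back to a free $\F[\mu_\ell]$-module, in which $1\in\F$ is the norm of an element. It follows that $H_j(\mu_\ell;\A'\otimes Q^{\otimes j})=0$ for $j>0$. Since $\F$ has characteristic $\ell$, the map $H_0(\mu_\ell;\F)\to H_0(\mu_\ell;\A')$ is also zero. By \eqref{eq:les}, the map $\partial^{n+1}$ is onto for $B\mu_\ell$. Pushing forward, we obtain $\beta\in H_{n+1}(X_\T;Q^{\otimes(n+1)})$ with $\partial^{n+1}\beta=1$.

By \eqref{eq:vanish} we have $u\frown\beta=0$. The Gysin sequence shows that $\beta$ comes from $H_{n+1}(X;Q^{\otimes(n+1)})$. Hence $\partial^{n+1}$ is non-zero on $X$, and (S2) applies.
\end{proof}

\section{Computations for equivariant Fadell--Neuwirth fibrations}\label{sec:FN}

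From now on $E=F(\R^d,s+t)$ and $B=F(\R^d,s)$, where $d\geq2$, $t\geq1$ and $s+t\geq3$. We fix $r\geq2$ and $G\leq\Sigma_s\times\Sigma_t$, take $K$ and $N$ from \eqref{eq:N}, and put $m=d-1$. Note that $N\geq3$.

The group $G$ acts freely on $E$, and $G/K$ acts freely on $B$. The map $\ol p\colon\ol E\to\ol B$ is a fibre bundle with fibre $F/K$, where $F$ is the fibre of $p$. By Theorem~\ref{thm:invariance}, $\TC^G[p]=\TC_2[\ol p]$.

Let $\Pi$ be the evaluation fibration of $\ol p$. Its base is $X=Y/\Gamma$, where
\[
Y=E^r_B=\{(x,y^1,\dots,y^r)\},\qquad \Gamma=\{(g_1,\dots,g_r)\in G^r\mid g_1K=\dots=g_rK\},
\]
and $\Gamma$ acts freely. We call $(x,y^a)\in E$ the \emph{$a$-th copy}. Placing the points one at a time presents $Y$ as a tower of bundles. Exactly $N$ of the fibres are $\R^d$ minus a non-empty finite set, and the others are $\R^d$. By Lemma~\ref{lem:cd},
\begin{equation}\label{eq:cdX}
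\cd X\leq Nm.
\end{equation}

\subsection{Upper bounds}
For even $d$, the circle acts on $\R^d=\C^{d/2}$ by scalars, and hence on all the spaces above. An isotropy group of $X$ acts freely on the non-zero points of a configuration, so its order is at most $s+t$.

\begin{lemma}\label{lem:fixed}
Suppose $d$ is even and $A=X^{\mu_\ell}$ is non-empty. Put $q=\lfloor t/\ell\rfloor$ and $c=(\lfloor s/\ell\rfloor+rq)m$.
\begin{enumerate}
\item We have $t\in\{\ell q,\ell q+1\}$ and $\cd A\leq c$.
\item We have $c<Nm$ and $Nm-c\geq2(q-1)$.
\item Suppose $G$ is not exceptional, and either $K=1$ or $d=2$. Then the restriction of $\ol p$ to the $\mu_\ell$-fixed sets is a bundle whose non-empty fibres are $(m-1)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $v\in E$ lies over a $\mu_\ell$-fixed point of $\ol E$ if and only if $\zeta v=gv$ for some $g\in G$, which is then unique. We have $g^\ell=1$, and a label fixed by $g$ must sit at the origin. So $g$ is a rotation of order $\ell$, and $t\in\{\ell q,\ell q+1\}$.

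Put $E_g=\{v\in E\mid\zeta v=gv\}$. The points of an $\ell$-cycle of $g$ are determined by any one of them, which may lie anywhere off the origin and the cycles already placed. Placing the cycles one at a time, obstacles first, presents $E_g$ as a tower of bundles whose fibres are $\R^d$ minus a finite set. In the same way, the preimage of $A$ in $Y$ is a disjoint union of such towers, each with $\lfloor s/\ell\rfloor+rq$ stages. Lemma~\ref{lem:cd} now gives (1).

The difference $N-\lfloor s/\ell\rfloor-rq$ is $r(t-1-q)$ if $s=0$, and is at least $r(t-q)$ if $s\geq1$. It is positive, because $t\geq3$ when $s=0$. It is at least $2(q-1)$, because $t\geq2q$ and $r\geq2$. This proves (2).

Local triviality in (3) follows by moving the obstacles with $\mu_\ell$-equivariant ambient isotopies. Let $x\in B$ lie over a fixed point of $\ol B$, so that $\zeta x=\sigma x$ for a unique $\sigma\in G/K$. The fibre over that point is the quotient by $K$ of the disjoint union of the spaces $E_g\cap p^{-1}(x)$, where $g$ runs over the rotations of order $\ell$ in the coset $\sigma$. Each of these spaces is a tower as above, and so is $(m-1)$-connected. An element $\kappa\in K$ carries $E_g$ to $E_{\kappa g\kappa^{-1}}$. As $G$ is not exceptional, the fibre is empty or is a quotient of one of these spaces, hence connected. This suffices for $d=2$. If $K=1$, a non-empty fibre is itself one of these spaces.
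\end{proof}

\begin{proposition}\label{prop:upper}
Suppose $K=1$ or $d=2$. Then $\TC_r[\ol p]\leq N+1$. If moreover $d$ is even and $G$ is not exceptional, then $\TC_r[\ol p]\leq N$.
\end{proposition}

\begin{proof}
The space $F/K$ is $(m-1)$-connected, so the fibres of $\Pi$ are $(m-2)$-connected. By \eqref{eq:cdX} we have $o_{N+1}(\Pi)=0$, and (S1) gives the first bound.

Now let $d$ be even and $G$ non-exceptional. The Borel construction turns $\Pi$ into a fibration $\Pi_\T$ over $X_\T$ with the same fibres. The class
\[
o=o_N(\Pi_\T)\in H^{Nm}_\T(X;L)
\]
restricts to $o_N(\Pi)$ on $X$. By (S1) it suffices to prove that $o=0$. We show, for each prime $\ell$, that some integer prime to $\ell$ annihilates $o$.

Put $A=X^{\mu_\ell}$. By Lemmas~\ref{lem:circle}(3) and~\ref{lem:fixed}, it is enough to prove this for the restriction of $o$ to $A_\T$, and we may assume $A\neq\emptyset$. Let $q$ and $c$ be as in Lemma~\ref{lem:fixed}. If $q=0$, then $t=1$, and over $A$ the robot is at the origin in every copy. Constant paths then form an equivariant section of $\Pi$ over $A$, and the restriction is zero.

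Suppose $q\geq1$. Let $\Pi'$ be the evaluation fibration of the bundle in Lemma~\ref{lem:fixed}(3). Its base is $A$, its fibres are $(m-2)$-connected, and it maps equivariantly to $\Pi|_A$. The action on $\Pi'$ factors through the circle $\T'=\T/\mu_\ell$. Put
\[
o'=o_N(\Pi'_{\T'})\in H^{Nm}_{\T'}(A;L'),
\]
and let $\varphi\colon A_\T\to A_{\T'}$ be the natural map. By naturality, $o|_{A_\T}$ is the image of $\varphi^*o'$ under a homomorphism of coefficients. A suitable generator $u'$ of $H^2(B\T';\Z)$ satisfies $\varphi^*u'=\ell u$.

Let $\ell^b$ be the largest power of $\ell$ dividing $q$. Then $b\leq q-1$, so $Nm-2b\geq c$ by Lemma~\ref{lem:fixed}(2). Applying Lemma~\ref{lem:circle}(1) $b$ times, we can write
\[
o'=(u')^b w,\qquad w\in H^{Nm-2b}_{\T'}(A;L').
\]

At a point of $A$, the non-zero robots of the first copy form $q$ orbits of $\mu_\ell$. Choosing one of them defines an equivariant $q$-fold covering $\widetilde A\to A$. The stabilizer in $\T$ of such an orbit is $\mu_\ell$, so $\T'$ acts freely on $\widetilde A$. We have $\cd\widetilde A\leq c$ by Lemma~\ref{lem:cd}. By Lemma~\ref{lem:circle}(2), $w$ pulls back to zero on $\widetilde A_{\T'}$, and the transfer gives $qw=0$. Therefore
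\[
\varphi^*o'=\ell^b\,u^b\,\varphi^*w
\]
is annihilated by $q/\ell^b$, which is prime to $\ell$.
\end{proof}

\subsection{Lower bounds in the plane}\label{sec:lower}
Let $d=2$, and identify $\R^2$ with $\C$. We use the same letter for a label and for its position. For two labels $v,v'$ of a common copy, let $\omega(v,v')\in H^1(Y;\Z)$ be the class of the map $v-v'\colon Y\to\C^*$. It is symmetric in $v$ and $v'$.

For $\kappa=(\kappa_2,\dots,\kappa_r)\in K^{r-1}$, put
\[
\Delta_\kappa=\{(x,y^1,\dots,y^r)\in Y\mid y^1=\kappa_2y^2=\dots=\kappa_ry^r\}.
\]
Let $W_\kappa\subseteq H^1(Y;\Z)$ be the group of classes that vanish on $\Delta_\kappa$.

\begin{lemma}\label{lem:Z}
Suppose $s\neq1$.
\begin{enumerate}
\item There is a connected $\T$-invariant subspace $Z\subseteq Y$ with the following property. For each $\kappa$ there is a tuple $\mathbf w_\kappa$ of classes in $W_\kappa$ such that $R(\mathbf w_\kappa)|_Z$ has depth at least $N-1$.
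\item Suppose $t\geq2$, and let $g,g'$ be rotations of order $\ell$ with $gK=g'K$. Then $Z$ can be chosen invariant under $\delta=(g,g',\dots,g')\in\Gamma$, and containing a point $z$ with $\delta z=\zeta z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $s=0$.} Take $Z=Y=F(\C,t)^r$. For (2), place the cycles of $g$, or of $g'$, on concentric regular $\ell$-gons about $0$ in each copy, with any fixed label at $0$.

For (1), we may relabel the copies and assume that $\Delta_\kappa$ is the diagonal. Write $\omega^a_{ij}=\omega(y^a_i,y^a_j)$. We apply Lemma~\ref{lem:depth}(2) along the tower
\[
F(\C,t)^r\to F(\C,t-1)^r\to\dots\to F(\C,2)^r\to F(\C,2),
\]
starting with the constant system on $F(\C,2)$. The last map is the projection to the $r$-th factor. Its fibre is homotopy equivalent to $(S^1)^{r-1}$, and we use the classes $\omega^a_{12}-\omega^r_{12}$ for $a<r$.

For $j\geq3$, the fibre of $F(\C,j)^r\to F(\C,j-1)^r$ is a product of $r$ punctured planes. Here we use
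\[
w_a=\omega^a_{1j}-\omega^r_{1j}\quad(a<r),\qquad w_r=\omega^r_{2j}-\omega^1_{2j}.
\]
For $a<r$, let $\gamma_a$ be a small loop of $y^a_j$ around $y^a_1$. Let $\gamma_r$ be a small loop of $y^r_j$ around $y^r_2$. Then $w_a(\gamma_b)=\delta_{ab}$. At every stage the classes $\omega$ span the first cohomology of the fibre. All the classes used vanish on the diagonal, and their number is $r-1+r(t-2)=N-1$.

\medskip
\emph{The case $s\geq2$: construction of $Z$.} We divide the labels of the first copy into \emph{clusters} $C_i$ and at most one further label, the \emph{centre}.
\begin{itemize}
\item For (1), the centre is $x_1$, and all other labels form one cluster.
\item For (2), the centre is the label fixed by $g$, if there is one. The cluster $C_1$ contains one label from each $\ell$-cycle of $g$, and $C_{i+1}=g^iC_1$ for $0<i<\ell$.
\end{itemize}
If the centre is a robot, call the robots \emph{black} and the obstacles \emph{white}. Otherwise call the obstacles black and the robots white. The centre, when present, is black. Every cluster contains both colours, and for every cluster there is a black label outside it.

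Enumerate $C_i=\{v_{i,0},\dots,v_{i,h}\}$ so that $v_{i,0}$ is white and $v_{i,1}$ is black. In (2), do this compatibly with $g$. Call the $v_{i,0}$ and the centre \emph{leading}. There are at least two leading points. Let $\rho$ be the least distance between two of them.

If the robots are black, then $t\equiv1\pmod\ell$, so $g'$ fixes exactly one robot. Denote this robot of the second copy by $y^2_*$. Define $Z\subseteq Y$ by the following conditions.
\begin{enumerate}
\item[(a)] $|v_{i,k}-v_{i,0}|=k\rho/(4h)$ for all $i$ and all $1\leq k\leq h$.
\item[(b)] If the obstacles are black, $|y^2_j|>\max_i|x_i|$ for all $j$. If the robots are black, $|y^2_j-y^2_*|<\min_i|x_i-y^2_*|$ for all $j$.
\end{enumerate}

These conditions are invariant under $\T$, and in (2) under $\delta$. To find the point $z$ in (2), put the centre at $0$ and the $v_{i,0}$ at the $\ell$-th roots of unity, and complete the first copy to a point of $E_g$ satisfying (a). In the second copy, place the cycles of $g'$ on regular $\ell$-gons about $0$ so as to obtain a point of $E_{g'}$. Take these polygons very large if the obstacles are black. Take them very small, with $y^2_*=0$, if the robots are black. Finally put $y^a=y^2$ for $a\geq3$.

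\medskip
\emph{Relations on $Z$.} Straight-line homotopies in $\C^*$ give the following equalities in $H^1(Z;\Z)$.
\begin{enumerate}
\item[(R1)] For labels of the first copy that do not lie in a common cluster, $\omega(v,v')$ is unchanged when each is replaced by the leading label of its cluster. The centre is left as it is.
\item[(R2)] $\omega(v_{i,j},v_{i,k})=\omega(v_{i,0},v_{i,k})$ for $j<k$.
\item[(R3)] In the second copy, if $v$ is white, then $\omega(v,v')$ is the same for all black $v'$.
\end{enumerate}

Fix $\kappa$, and write $\equiv$ for congruence in $H^1(Z;\Z)$ modulo the image of $W_\kappa$. We claim that all the classes $\omega$ are congruent.

On $\Delta_\kappa$, each copy is identified with the first by a colour-preserving bijection of labels. So every $\omega$ is congruent to one of the first copy, and (R3) holds in the first copy up to congruence. Put $\theta_i=\omega(v_{i,0},v_{i,1})$. Apply (R3) to the white label $v_{i,0}$ and then use (R1). This gives $\theta_i\equiv\omega(v_{i,0},v')$ for every other leading label $v'$. Hence all the $\theta_i$, and all the classes in (R1), are congruent to $\theta_1$.

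By (R2), it remains to consider $\omega(v_{i,0},v_{i,k})$ for $k\geq2$. If $v_{i,k}$ is black, this class is congruent to $\theta_i$ by (R3). If $v_{i,k}$ is white, choose a black label $v'$ outside $C_i$. Then
\[
\omega(v_{i,0},v_{i,k})=\omega(v_{i,1},v_{i,k})\equiv\omega(v',v_{i,k})\equiv\theta_1.
\]
The claim follows.

\medskip
\emph{The depth.} Place the $s+rt$ points one at a time. Begin with the leading points, and then place the rest of the first copy. Continue with the second copy, starting with $y^2_*$ if it is defined, and end with the other copies. This presents $Z$ as a tower of bundles over the space $F(\C,2)$ of the first two points, with $s+rt-2=N-1$ stages.

Each fibre is a circle, or is obtained by removing finitely many points from the plane, from an open disc, or from the exterior of a closed disc. In particular $Z$ is connected. The classes $\omega(v,v')$, where $v$ is the new point and $v'$ is an earlier one, span the first cohomology of the fibre. The fibre is homotopy equivalent to a wedge of circles, on one of which some such $\omega(v,v')$ takes the value $1$.

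Let $\omega_0$ be the class of the first two points. It vanishes on every fibre. By the claim, $\omega(v,v')-\omega_0$ is the restriction to $Z$ of a class in $W_\kappa$. Let $\mathbf w_\kappa$ consist of one such class for each stage. Applying Lemma~\ref{lem:depth}(2) with $k=1$ at each stage shows that $R(\mathbf w_\kappa)|_Z$ has depth at least $N-1$.
\end{proof}

\begin{proposition}\label{prop:planelower}
Suppose $d=2$. Then $\TC_r[\ol p]\geq N$. If $G$ is exceptional, then $\TC_r[\ol p]\geq N+1$.
\end{proposition}

\begin{proof}
If $s=1$, translations trivialize $\ol p$, and its fibre $F(\C^*,t)/G$ is homotopy equivalent to $F(\C,t+1)/G$. So we may replace $(1,t)$ by $(0,t+1)$. This changes neither $\TC_r[\ol p]$, nor $N$, nor whether $G$ is exceptional. Assume therefore that $s\neq1$.

Let $P\to Y$ be the pullback of $\Pi$. A path in a fibre of $\ol p$ lifts uniquely to a path starting at $(x,y^1)$. Hence $P$ is the disjoint union of spaces $P_\kappa$, for $\kappa\in K^{r-1}$. A point of $P_\kappa$ is a point of $Y$ together with a path in $p^{-1}(x)$ that visits $y^1,\kappa_2y^2,\dots,\kappa_ry^r$ at the $r$ marked times. Shrinking paths deforms the map $P_\kappa\to Y$ into $\Delta_\kappa$. So the classes in $W_\kappa$ vanish on $P_\kappa$.

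Take $Z$ and $\mathbf w_\kappa$ from Lemma~\ref{lem:Z}(1), for any prime $\ell$, and put
\[
\A=\bigoplus_\kappa R(\mathbf w_\kappa)|_Z,
\]
with $\F$ embedded diagonally. This system is unipotent and has depth at least $N-1$. The system $R(\mathbf w_\kappa)$ becomes constant on $P_\kappa$, so there it retracts onto $\F$. Projecting to this summand on $P_\kappa$ shows that $\A$ is adapted to $P|_Z\to Z$. Proposition~\ref{prop:lower1} gives $\secat(\Pi)\geq N$.

Now let $G$ be exceptional, as witnessed by rotations $g,g'$ of order $\ell$. Then $K\neq1$, so $t\geq2$. Take $Z$, $\delta$ and $z$ from Lemma~\ref{lem:Z}(2), and define $\A$ as before. We apply Proposition~\ref{prop:lower2} to the pullback of $\Pi$ along $Z/\langle\delta\rangle\to X$.

All $\T$-orbits in $Y$ are freely homotopic, and $\Delta_\kappa$ contains one. So the classes in $W_\kappa$ vanish on orbits, and hypothesis (1) holds. The element $\delta$ carries $P_\kappa$ to $P_{\kappa'}$, where $\kappa'_2=g\kappa_2(g')^{-1}$. We have $\kappa_2'\neq\kappa_2$, since $g$ and $g'$ are not conjugate by an element of $K$. As $\ell$ is prime, $\langle\delta\rangle$ permutes the spaces $P_\kappa$ freely. Choosing one from each orbit gives the section required in (2). The point $z$ gives (3). Hence $\secat(\Pi)\geq N+1$.
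\end{proof}

\subsection{The main theorems}
We need the known values for labelled obstacles. For $s\geq2$ and $t\geq1$, Farber and Paul \cite[Theorem 8.1]{FP1}, \cite[Theorem 1.3]{FP2} proved that
\begin{equation}\label{eq:FP}
\TC_r[p]=rt+s\ \text{ for odd } d\geq3,\qquad \TC_r[p]=rt+s-1\ \text{ for even } d\geq2.
\end{equation}
For $r=2$ this is due to Cohen, Farber and Weinberger \cite{CFW1,CFW2}.

\begin{theorem}\label{thm:A}
Suppose $d\geq2$, $s\geq2$, $t\geq1$ and $r\geq2$. Let $G\leq\Sigma_s\times\Sigma_t$ satisfy $K=1$, as every subgroup of $\Sigma_s$ does. Then $\TC_r[\ol p]$ is $rt+s$ for odd $d$ and $rt+s-1$ for even $d$. In particular,
\[
\TC^{\Sigma_s}[p\colon F(\R^d,s+t)\to F(\R^d,s)]=\begin{cases}2t+s,&\text{if $d$ is odd},\\ 2t+s-1,&\text{if $d$ is even}.\end{cases}
\]
\end{theorem}

\begin{proof}
A group with $K=1$ is not exceptional, so Proposition~\ref{prop:upper} gives the upper bounds. The pullback of $\Pi$ along $Y\to X$ is the evaluation fibration of $p$. Hence $\TC_r[\ol p]\geq\TC_r[p]$, and \eqref{eq:FP} gives the lower bounds. The last statement follows from Theorem~\ref{thm:invariance}.
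\end{proof}

For $d=2$ and $t=1$ the value is $s+1$, which proves the conjecture of \cite{AD} in a sharper form.

\begin{theorem}\label{thm:B}
Suppose $d=2$, $s\geq0$, $t\geq1$, $s+t\geq3$ and $r\geq2$. Let $G\leq\Sigma_s\times\Sigma_t$. Then $\TC_r[\ol p]=N+1$ if $G$ is exceptional, and $\TC_r[\ol p]=N$ otherwise. For $r=2$ this is also the value of $\TC^G[p]$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:upper} and~\ref{prop:planelower} with Theorem~\ref{thm:invariance}.
\end{proof}

The next corollary covers robots that come in several types, with robots of one type interchangeable.

\begin{corollary}
In the situation of Theorem~\ref{thm:B}, let $G=H\times\Sigma_{t_1}\times\dots\times\Sigma_{t_k}$, where $H\leq\Sigma_s$ and $t_1+\dots+t_k=t$. Then $\TC_r[\ol p]=N$. In particular, for $n\geq3$,
\[
\TC_r(\mathrm{Br}_n)=\TC_r\big(F(\C,n)/\Sigma_n\big)=r(n-1).
\]
\end{corollary}

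\begin{proof}
A rotation of order $\ell$ fixes $0$ or $1$ labels in the $i$-th block of robots, and this number is congruent to $t_i$ modulo $\ell$. So two rotations of order $\ell$ have the same cycle type on every block. If they also agree on the obstacles, they are conjugate by an element of $K=\Sigma_{t_1}\times\dots\times\Sigma_{t_k}$. Thus $G$ is not exceptional. For the last statement take $s=0$ and $G=\Sigma_n$.
\end{proof}

\begin{example}
Let $\sigma$ be an $\ell$-cycle, where $\ell$ is an odd prime.
\begin{enumerate}
\item Take $s=0$, $t=\ell$ and $G=\langle\sigma\rangle$. The rotations $\sigma$ and $\sigma^{-1}$ are not conjugate in $G$. Hence $\TC(F(\C,\ell)/G)=2\ell-1$, while $\TC(P_\ell)=\TC(\mathrm{Br}_\ell)=2\ell-2$.
\item Take $d=2$, $s=t=\ell$ and $G=\Sigma_\ell\times\langle\sigma\rangle$. The rotations $(\sigma,\sigma)$ and $(\sigma,\sigma^{-1})$ show that $G$ is exceptional, so $\TC^G[p]=3\ell$. For the smaller group $\Sigma_\ell\times1$ and the larger group $\Sigma_\ell\times\Sigma_\ell$, the value is $3\ell-1$.
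\end{enumerate}
\end{example}

\end{document}
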